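# Localized states in the conserved Swift-Hohenberg equation: the exact temperature threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small-amplitude theory assigns to the one-dimensional conserved Swift-Hohenberg equation, or phase field crystal model, a tricritical temperature $r=-9/38$. We prove that this value is an exact threshold for states of arbitrary amplitude. For $r\ge-9/38$ a uniform liquid on the stable side of the spinodal attracts every solution with the same mass, on periodic domains of every length. On the line it is the only bounded steady state with its chemical potential. Localized states on the line exist if and only if $r<-9/38$, and they occur at almost every point between the spinodal and the liquid binodal. The proofs rest on a sharp inequality for a nonlocal Lyapunov functional and use no numerical computation. The stability result extends to narrow channels in two and three dimensions.

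## I. INTRODUCTION

Pattern-forming systems often support steady states in which a finite patch of pattern sits in a uniform background. Such localized states (LS) arise in convection, buckling, optics and chemical reactions [1]. In one dimension they typically lie on snaking branches near the Maxwell point, where pattern and background have equal energy [2]. When the order parameter is conserved, the patch exchanges mass with its surroundings and the snake becomes slanted [3,4].

The conserved Swift-Hohenberg (cSH) equation is the simplest model of this kind. As the phase field crystal (PFC) model it describes freezing, with $r$ a temperature and the mean order parameter $\phi_0$ a density [5]. Thiele, Archer, Robbins, Gomez and Knobloch [6] mapped its LS in the $(\phi_0,r)$ plane by numerical continuation on a domain of length $100$. They found LS in the coexistence region and also beyond the binodal. Their weakly nonlinear calculation predicts that LS disappear at the tricritical point $(\phi_0,r)=(\pm\sqrt{3/38},-9/38)$, which improves on the one-mode value $r=-1/4$ of Ref. [5]. Larger domains were studied numerically in Ref. [7].

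Neither continuation nor a small-amplitude expansion can exclude disconnected branches of finite amplitude, and the rigorous results known to us leave this gap open. Glebsky and Lerman [8], using Ref. [9], showed that small LS bifurcate on the subcritical side of the same point. Shirokoff, Choksi and Nave [10] bounded the order-disorder curve by a numerical algorithm. Ignat and Zorgati [11] characterized that curve through the optimal constant of a variational problem, without evaluating the constant. Kolonitskii, Lerman and Nazarov [12] gave a criterion for uniqueness of the uniform state. On large domains its explicit form reads $r>-3\phi_0^2/4$, well short of the spinodal $r=-3\phi_0^2$. A parameter region without LS is also attributed in [12] to Ref. [13].

Here we prove that the tricritical point is the global threshold, for steady states of every size and for the dynamics. Our approach belongs to the generalized energy methods of hydrodynamic stability theory [14]. The new ingredient is a functional that couples the field to its translates by half a wavelength.

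Section II introduces the equation. Section III contains the one-dimensional results and Sec. IV their counterparts in two and three dimensions. Section V discusses what remains open. The basic inequality is proved in the Appendix.

## II. THE CONSERVED SWIFT-HOHENBERG EQUATION

### A. Equation and its variants

With $\mathcal L=1+\partial_x^2$ the equation is

$$\partial_t\phi=\partial_x^2\left[\mathcal L^2\phi+r\phi+\phi^3\right].\tag{1}$$

On a periodic domain it conserves the mean of $\phi$ and decreases the free energy $F=\int[\frac12(\mathcal L\phi)^2+\frac r2\phi^2+\frac14\phi^4]\,dx$. Since $F$ controls the $H^2$ norm, solutions with $H^2$ data exist for all time and are smooth for $t>0$. Steady states with chemical potential $\mu$ satisfy

$$\mathcal L^2\phi+r\phi+\phi^3=\mu.\tag{2}$$

The liquid $\phi\equiv\phi_0$ has $\mu_0=(1+r)\phi_0+\phi_0^3$. By symmetry we may take $\phi_0=-g\le0$. We set

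$$u=\phi-\phi_0,\qquad \lambda=r+3\phi_0^2,\qquad f(u)=\lambda u-3gu^2+u^3 ,$$

so that Eq. (2) becomes

$$\mathcal L^2u+f(u)=\mu-\mu_0.\tag{3}$$

For $\mu=\mu_0$ this is the steady nonconserved Swift-Hohenberg equation with quadratic coefficient $\nu=3g$.

### B. Localized states in one spatial dimension

An *LS with background $\phi_0$* is a nonconstant solution of Eq. (2) on the line for which $(u,u',u'',u''')\to0$ exponentially as $x\to\pm\infty$. Such a state has $\mu=\mu_0$.

The spinodal is the curve $\lambda=0$. The grand potential relative to the liquid is

$$\Omega[u]=\int\left[\tfrac12(\mathcal Lu)^2+\tfrac12\lambda u^2-gu^3+\tfrac14u^4\right]dx.$$

For periodic $u$ of zero mean it equals $F[\phi_0+u]-F[\phi_0]$. The liquid binodal is

$$r_b(\phi_0)=\inf\{r:\ \Omega[u]\ge0\text{ for all }u\in H^2(\mathbb R)\}.$$

One may equivalently use periodic $u$ of all periods. Indeed, a periodic function can be cut off after many periods, and a function of compact support can be repeated. Small wave packets with wavenumber $1$ show that $r_b\ge-3\phi_0^2$.

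Throughout, $\langle\cdot\rangle$ denotes the average over a period, or the integral when the function is in $H^2(\mathbb R)$. The corresponding norms are $\|\cdot\|_p$, with $\|\cdot\|=\|\cdot\|_2$.

## III. RESULTS FOR THE CONSERVED SWIFT-HOHENBERG EQUATION

We consider three questions.

1. When can a finite perturbation freeze a linearly stable liquid?
2. Where does the binodal leave the spinodal?
3. At which temperatures do LS exist?

### A. The basic inequality

Define

$$Ku(x)=\tfrac32u(x)+\tfrac14\left[u(x+\pi)+u(x-\pi)\right],\qquad I[u]=\langle\mathcal Lu\,K\mathcal Lu\rangle+\langle f(u)\,Ku\rangle .$$

The symbol of $K$ is $1+\cos^2(\pi k/2)$, which lies between $1$ and $2$. It equals $1$ at the critical wavenumber and $2$ at $k=0$ and $k=2$. Near onset the latter two modes are quadratic in the pattern amplitude, so $K$ acts as differentiation with respect to the logarithm of that amplitude. This is why $I$ detects the exact threshold. We also put

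$$r_*(\phi_0)=\max\{-3\phi_0^2,\,-9/38\},\qquad m(v)=\frac{v^6}{(1+2v^2)^2},\qquad b=\frac{38}{27}.$$

**Proposition.** *Let $u$ and $U$ be real $H^2$ functions, either periodic with any period or defined on the line. Then*

$$J[U]:=\langle\mathcal LU\,K\mathcal LU\rangle+\langle(bU^3-U^2)KU\rangle\ \ge\ \frac1{480}\Big\langle\frac{U^6}{1+4U^2}\Big\rangle,\tag{4}$$

*and for all $(\phi_0,r)$,*

$$I[u]\ \ge\ (r-r_*)\langle uKu\rangle+10^{-3}\langle m(u)\rangle.\tag{5}$$

The proof is given in the Appendix. Note that $m(v)=\tilde m(v^2)$, where $\tilde m(y)=y^3/(1+2y)^2$ is increasing and convex. For periodic $u$, Jensen's inequality therefore gives $\langle m(u)\rangle\ge\tilde m(\|u\|^2)$.

### B. Stability

**Theorem 1.** *Let $r\ge r_*(\phi_0)$.*

*(a) For every $L$, the liquid is the only $L$-periodic steady state with mean $\phi_0$.*

*(b) The liquid is the only bounded solution of Eq. (2) on the line with $\mu=\mu_0$.*

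*(c) Every $L$-periodic solution of Eq. (1) with mean $\phi_0$ converges uniformly to $\phi_0$. The convergence is exponential if $r>r_*$.*

For $r\ge-9/38$ the hypothesis is simply $\lambda\ge0$. The nonlinear and linear stability thresholds then coincide.

*Proof.* (a) Multiply Eq. (3) by $Ku$ and average. The constant drops out because $Ku$ has zero mean. Thus $I[u]=0$, and (5) gives $u=0$.

(b) By Eq. (3) and interpolation, all derivatives of $u$ are bounded. Let $\chi_R$ be a smooth cutoff equal to $1$ on $[-R,R]$ and $0$ outside $[-R-1,R+1]$, with derivatives bounded uniformly in $R$. For $v=\chi_Ru$, the residual $\mathcal L^2v+f(v)$ vanishes except on $R\le|x|\le R+1$. Hence

$$10^{-3}\int_{-R}^Rm(u)\,dx\le I[v]\le \mathrm{const}\cdot\sup_{R\le|x|\le R+1}\ \sum_{j\le4}|u^{(j)}|.$$

The right side is bounded, so $m(u)$ is integrable. Since $u$ is uniformly continuous, it tends to zero at infinity, and by interpolation so do its derivatives. The right side then tends to zero, which gives $u=0$.

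(c) Let $V=\frac12\langle uK(-\partial_x^2)^{-1}u\rangle$ and $k_1=2\pi/L$. Equation (1) gives $dV/dt=-I[u]$. Since $\langle uKu\rangle\ge2k_1^2V$ and $\|u\|^2\ge k_1^2V$,

$$\frac{dV}{dt}\le-2k_1^2(r-r_*)V-10^{-3}\tilde m(k_1^2V).$$

Thus $u\to0$ in $H^{-1}$, exponentially if $r>r_*$. The free energy keeps $u$ bounded in $H^2$, and interpolation gives uniform convergence. ∎

For $r<r_*$, the identity $I[u]=0$ together with (5) shows that every periodic steady state with mean $\phi_0$ obeys

$$\frac{\|\phi-\phi_0\|^2}{1+2\|\phi-\phi_0\|^2}\le\sqrt{2000\,(r_*-r)}.\tag{6}$$

This bound is independent of $L$. For $\phi_0^2\le3/38$ it proves that freezing is continuous, including in the thermodynamic limit.

### C. Relation to binodal lines

Write $\varepsilon=38\phi_0^2/3-1$, so that $\varepsilon=0$ at the tricritical density.

**Theorem 2.** *The binodal coincides with the spinodal if and only if $\phi_0^2\le3/38$. For $\varepsilon>0$:*

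*(a) Parts (a) and (b) of Theorem 1 also hold whenever $\lambda\ge3000\,\varepsilon^2$.*

*(b) One has $r_b\le-9/38$ and $0<r_b+3\phi_0^2\le3000\,\varepsilon^2$. There is $c>0$ such that $r_b+3\phi_0^2\ge c\,\varepsilon^2$ for small $\varepsilon$.*

*(c) If $-3\phi_0^2<r<r_b$, then for all large $L$ a nonuniform steady state with mean $\phi_0$ has lower free energy than the liquid.*

*Proof.* (a) We have $r=\lambda-\frac9{38}(1+\varepsilon)$. If $\varepsilon\ge10^{-4}$, the hypothesis implies $r\ge-9/38$, and Theorem 1 applies. Otherwise put $U=3gu$. Then

$$9g^2I[u]=J[U]+\lambda\langle UKU\rangle-\frac{b\,\varepsilon}{1+\varepsilon}\langle U^3KU\rangle .$$

Hölder's inequality gives $\langle U^3KU\rangle\le2\langle U^4\rangle$. By (4), $9g^2I[u]\ge\langle\psi(U^2)\rangle$, where

$$\psi(y)=\frac{y^3}{480(1+4y)}-3\varepsilon y^2+\lambda y\ \ge\ \frac y{1+4y}\Big[\big(\tfrac1{480}-12\varepsilon\big)y^2-3\varepsilon y+\lambda\Big].$$

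The bracket has a positive leading coefficient and a negative discriminant. Hence $\psi(y)>0$ for $y>0$, and the proofs of Theorem 1(a,b) apply.

(b) For any period, $\Omega$ has a minimizer without mass constraint, and this minimizer solves Eq. (3) with $\mu=\mu_0$. Wherever the conclusion of Theorem 1(b) holds, the minimizer vanishes and so $\Omega\ge0$. This proves the upper bounds. It also proves $r_b=-3\phi_0^2$ for $\varepsilon\le0$.

For the lower bounds take the usual two-mode function

$$u=A\cos x+3gA^2\left(\tfrac12+\tfrac1{18}\cos2x\right).$$

Its grand potential per unit length is

$$\tfrac14\lambda A^2-\tfrac3{32}\varepsilon A^4+O(\lambda A^4+A^6).$$

For fixed $\varepsilon>0$ this is negative when $A$ and then $\lambda>0$ are small. For small $\varepsilon$, take $A^2$ to be a small multiple of $\varepsilon$. The expression is then negative for $0\le\lambda\le c\,\varepsilon^2$.

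(c) Choose $v$ of compact support with $\Omega[v]<0$. On a domain of length $L$, subtracting the mean of $v$ changes $\Omega$ by $O(1/L)$. For large $L$ the minimizer of $F$ at fixed mass is therefore nonuniform. ∎

At the tricritical point, optimizing $\Omega[tu]\ge0$ over $t$ gives

$$\Big(\int u^3dx\Big)^2\le\frac{19}3\int(u+u'')^2dx\int u^4dx,\qquad u\in H^2(\mathbb R).$$

By part (b), the constant $19/3$ is optimal. This evaluates the large-domain, one-dimensional version of the constant of Ref. [11] on the spinodal.

### D. Existence of localized states

**Theorem 3.** *(a) There is an LS with some background $\phi_0$ if and only if $r<-9/38$.*

*(b) For every $\phi_0^2>3/38$ and almost every $r\in(-3\phi_0^2,r_b)$, there is an LS with background $\phi_0$.*

*Proof.* (a) Let $r\ge-9/38$. Backgrounds with $\lambda\ge0$ are excluded by Theorem 1(b).

If $\lambda<0$, then $\lambda\ge r>-1$. The linearization of Eq. (3) has the four distinct imaginary eigenvalues $\pm i(1\pm\sqrt{-\lambda})^{1/2}$, so it conserves a Euclidean norm $\rho$ of $(u,u',u'',u''')$. A bounded nonzero solution of the full equation then satisfies $|\rho'|\le\mathrm{const}\cdot\rho^2$. Thus $1/\rho$ grows at most linearly, which rules out exponential decay.

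The converse is a known local result [8,9]. If a smooth path in the $(\lambda,\nu)$ plane crosses $\lambda=0$ transversally at $\nu^2>27/38$, then $\mathcal L^2u+\lambda u-\nu u^2+u^3=0$ has exponentially localized nonzero solutions at all nearby points of the path with $\lambda>0$. Varying $\phi_0$ at fixed $r<-9/38$ gives such a path, with $\nu^2=-3r$ at the crossing.

(b) We use Struwe's monotonicity method, which Smets and van den Berg [15] applied to the cubic Swift-Hohenberg equation. Jeanjean's version [16] concerns $C^1$ functionals $\mathcal A-\varrho\mathcal B$ on a Banach space, with $\mathcal A$ coercive, $\mathcal B\ge0$, and $\varrho$ in an interval of positive numbers. Suppose that for every $\varrho$ the minimax level over paths joining two fixed points exceeds the values at both points. Then for almost every $\varrho$ there is a bounded Palais-Smale sequence at that level.

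On $H^2(\mathbb R)$ take $\mathcal A=\Omega|_{r=1}$, $\mathcal B=\frac12\int u^2$ and $\varrho=1-r$. We have $\mathcal A\ge\frac12\int[(\mathcal Lu)^2+u^2]$, so $\mathcal A$ is coercive. Restrict $r$ to a compact subinterval of $(-3\phi_0^2,r_b)$. Choose $v$ with $\Omega[v]<0$ at the upper end of this interval, and hence throughout it. Since $\lambda>0$, the quadratic part of $\Omega$ is equivalent to the squared $H^2$ norm. The minimax level between $0$ and $v$ is therefore positive.

Let $u_j$ be a bounded Palais-Smale sequence at this level. If $\|u_j\|_\infty\to0$, then $\Omega'[u_j]u_j\to0$ forces $u_j\to0$ in $H^2$, which is impossible. After translation and passage to a subsequence, $|u_j(0)|$ stays away from zero. A weak limit is then a nonzero solution of Eq. (3) with $\mu=\mu_0$. It belongs to $H^4(\mathbb R)$, and it decays exponentially because the origin is hyperbolic for $\lambda>0$. ∎

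## IV. LOCALIZED STATES IN TWO AND THREE DIMENSIONS

Now replace $\partial_x^2$ by $\nabla^2$.

**Narrow channels.** Consider a periodic box with arbitrary length in $x$ and transverse periods at most $\sqrt2\pi$. Every nonzero transverse wavevector has $k_\perp^2\ge2$, so

$$(1-k^2-k_\perp^2)^2\ge(1-k^2)^2 .$$

Let $K$ act in $x$ only. Then $I$ is at least the average of its one-dimensional values along lines parallel to the $x$ axis. Hence (5) holds, and so do Theorem 1(a,c) and Eq. (6). The threshold $-9/38$ remains sharp, since one-dimensional states are also states of the channel.

**Unbounded domains.** Here no such threshold exists. A hexagonal pattern made of three cosines of amplitude $A$ has grand potential density

$$\tfrac34\lambda A^2-\tfrac32gA^3+O(A^4).$$

The binodal, now defined with $H^2(\mathbb R^n)$, therefore lies strictly above the spinodal for every $\phi_0\ne0$. The variational argument of Theorem 3(b) applies for $n=2,3$, because $H^2$ embeds into the bounded continuous functions and the embedding is locally compact. For every $\phi_0\ne0$ and almost every $r$ between the two curves, it gives a nonzero $u\in H^4(\mathbb R^n)$. Such a state decays in all directions. Near the spinodal, planar spots were constructed earlier by Lloyd and Sandstede [17].

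## V. DISCUSSION AND CONCLUSIONS

The value $r=-9/38$ governs the one-dimensional model globally. At or above it there is no LS, no state that coexists with a stable liquid, and no finite perturbation that freezes such a liquid. Below it these statements all fail. Near the tricritical point, the nonuniform states on the stable side of the spinodal are confined to a cusp of width $O(\varepsilon^2)$, and this order is exact.

Inequality (5) also applies to the nonconserved equation $u_t=-\mathcal L^2u-\lambda u+\nu u^2-u^3$, for which $\frac{d}{dt}\frac12\langle uKu\rangle=-I[u]$. If $\lambda\ge0$ and $\nu^2\le27/38$, every spatially periodic solution decays to zero. In this equation a supercritical onset thus implies global stability up to onset.

Several questions remain open. We have not removed the exceptional set in Theorem 3(b), nor determined the stability of the states obtained there. The LS found outside the binodal in Ref. [6] must lie in the region allowed by Theorems 1 and 2, but we have not located their outer boundary. Modulated states inside the spinodal are not classified here. The constants $10^{-3}$ and $3000$ have not been optimized.

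## APPENDIX

In this Appendix we prove the Proposition. Let

$$\mathcal Cv=\tfrac12\left[v(x+\tfrac\pi2)+v(x-\tfrac\pi2)\right],\qquad \mathcal Sv=\tfrac12\left[v(x+\tfrac\pi2)-v(x-\tfrac\pi2)\right],$$

$$\mathcal Tv=\tfrac12\int_{-\pi/2}^{\pi/2}v(x+y)\cos y\,dy .$$

Their symbols are $C=\cos(\pi k/2)$, $iS=i\sin(\pi k/2)$ and $C/(1-k^2)$. Thus $\mathcal T$ is an average against a probability density, $\mathcal T\mathcal L=\mathcal C$, and

$$\langle\mathcal Lv\,K\mathcal Lv\rangle=\|\mathcal S\mathcal Lv\|^2+2\|\mathcal C\mathcal Lv\|^2.\tag{A1}$$

### 1. Inequalities between symbols

Put $P=(1-k^2)^2$ and $z=1+2\cos(\pi k/3)\in[-1,3]$. Then

$$C^2=\tfrac14(1+z)(z-2)^2,\qquad S^2=\tfrac14z^2(3-z).$$

For $0\le k\le3$ let $\tau=(3-z)/2$. The function $k^2=(36/\pi^2)\arcsin^2\sqrt{\tau/2}$ is a power series in $\tau$ with nonnegative coefficients, and it equals $1$ at $\tau=1/2$. Hence $(k^2-1)/(2\tau-1)$ also has nonnegative coefficients. Its square $P/(z-2)^2$ is therefore increasing and convex in $\tau$. We bound it below by its value at $\tau=0$ and by its tangent at $\tau=3/2$:

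$$P\ge(z-2)^2\max\left\{1,\tfrac14(9-qz)\right\},\qquad q=\frac{24\sqrt3}\pi-9\in(4.23,4.24).\tag{A2}$$

For $|k|>3$, $P$ exceeds its value at the point of $[0,3]$ with the same $z$. So (A2) holds for all $k$.

Next, $S^2\le\frac7{12}(\frac{35}9-z)$, because the difference equals $\frac14(z-\frac73)^2(z+\frac53)$. This has two consequences. First, $\frac15(1+z)+\frac{12}{35}S^2\le\frac{44}{45}$. Second, $2-S^2\ge\frac5{16}(1+z)$, where for $z\le11/5$ we use $S^2\le1$ instead. With (A2) these give

$$\tfrac45S^2C^2+\tfrac13S^4(z-2)^2\le S^2P,\tag{A3}$$

$$(1+C^2)P\ge\tfrac54C^2.\tag{A4}$$

Finally, let $\beta=2(9+q)/243\in(0.108,0.109)$. We claim that

$$\frac{C^2}P\le\Gamma:=\frac19+\frac8{81}z^2+\frac\beta2z(3-z)+\frac38S^2.\tag{A5}$$

For $-1\le z\le1$, (A2) bounds the left side by

$$\frac{1+z}{9-qz}=\frac19+\frac{3\beta}2z+\frac{q(9+q)}{81(9-qz)}\,z^2 ,$$

in which the coefficient of $z^2$ is less than $0.15$. The function $\Gamma$ has the same first two terms, and its coefficient of $z^2$ is $\frac8{81}-\frac\beta2+\frac3{32}(3-z)>0.23$.

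For $1\le z\le3$, the left side is at most $(1+z)/4$, and

$$\Gamma-\frac{1+z}4=(3-z)\Big[\frac3{32}z^2-\Big(\frac8{81}-\frac\beta2\Big)z-\frac5{108}\Big]\ge0 .$$

Here we used $z\ge1$ and $0.09375>0.0448+0.0463$. This proves (A5).

### 2. An estimate for a saturated square

Given a real function $d$, write $d_j(x)=d(x+j\pi/3)$, and similarly for other functions. Define

$$w=d^2,\qquad H=\frac w{1+4w},\qquad M=\langle w^2H\rangle\ge\langle H^3\rangle,\qquad e=d_0-d_1+d_2 .$$

The residual $e$ vanishes when $\mathcal Ld=0$. We show that

$$2\|\mathcal TH\|^2\le b\|H\|^2+3.975\,M+\tfrac13\|e\|^2.\tag{A6}$$

Let $h(X_0,X_1,X_2)=2\sum_{i<j}X_iX_j-\sum X_j^2$. As quadratic forms in $H$, the quantities $\langle h(H_0,H_1,H_2)\rangle$, $\langle(H_1-H_2)(H_0-H_3)\rangle$ and $\|H_0-H_3\|^2$ have symbols $z^2-6$, $z(3-z)$ and $4S^2$. Therefore (A5) gives

$$2\|\mathcal TH\|^2\le b\|H\|^2+\tfrac{16}{81}\langle h(H_0,H_1,H_2)\rangle+\beta\langle(H_1-H_2)(H_0-H_3)\rangle+\tfrac3{16}\|H_0-H_3\|^2.\tag{A7}$$

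We bound the term containing $h$ by the pointwise inequality

$$h(H_0,H_1,H_2)\le\tfrac{32}{11}\sum_{j=0}^2w_j^2H_j+\tfrac83|e|\Big(\sum_{j=0}^2H_j^3\Big)^{1/2}.\tag{A8}$$

*Degenerate triples.* Suppose first that $|d_0|,|d_1|,|d_2|$ are $a$, $c$ and $a+c$ in some order. Heron's formula gives $h(w_0,w_1,w_2)=0$. Also

$$\sum w_j^3=2(a^2+ac+c^2)^3+3w_0w_1w_2\ge\tfrac{33}2w_0w_1w_2 ,$$

because $a^2+ac+c^2$ is at least $3ac$ and at least $\frac34(a+c)^2$.

If some $w_j$ vanishes, then $h(H_0,H_1,H_2)=0$. Otherwise let $E_i(t)$ be the elementary symmetric functions of the three numbers $1/w_j+t$, and let $\Delta=4E_1E_3-E_2^2$. Then $\Delta(0)=0$ and $\Delta'=12E_3$, with $E_3$ increasing. Since $1/H_j=1/w_j+4$,

$$h(H_0,H_1,H_2)=\frac{\Delta(4)}{E_3(4)^2}\le48H_0H_1H_2 .$$

With $\vartheta=\min_jH_j/w_j$ we have

$$H_0H_1H_2\le\vartheta\,w_0w_1w_2\le\tfrac2{33}\sum w_j^2H_j .$$

Thus $h$ is bounded by the first term of (A8).

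*General triples.* Order the moduli as $a_1\le a_2\le a_3$. Whatever the signs of the $d_j$, we have $|a_1+a_2-a_3|\le|e|$. If $a_1+a_2>a_3$, lower $a_2$ to $a_3-a_1$. Otherwise lower $a_3$ to $a_1+a_2$. The new triple is degenerate, and $\sum w_j^2H_j$ has not increased.

The quantity $Y=\sqrt H$ is an increasing, $1$-Lipschitz function of $|d|$. The derivative of $h$ with respect to the varying $Y$ is

$$4Y(B-Y^2)\le\frac{8B^{3/2}}{3\sqrt3},$$

where $B$ is the sum of the two fixed values of $H$. Let $H_{\min}$ and $H_{\max}$ refer to the original triple. By Hölder's inequality,

$$B^3\le(H_{\min}+H_{\max})^3\le(1+2^{-1/2})^2(2H_{\min}^3+H_{\max}^3)\le3\sum H_j^3 .$$

Restoring the lowered modulus therefore raises $h$ by at most the second term of (A8). This proves (A8). Averaging it gives

$$\tfrac{16}{81}\langle h\rangle\le\tfrac{512}{297}M+0.92\,\|e\|M^{1/2}.$$

*The remaining terms of (A7).* Since $d_0+d_3=e_0+e_1$, we have $\|d_0+d_3\|\le2\|e\|$. Moreover $|H_0-H_3|\le(Y_0+Y_3)|d_0+d_3|$ and $|H_1-H_2|^3\le H_1^3+H_2^3$. Hölder's inequality with exponents $3,6,2$ gives

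$$\beta\langle(H_1-H_2)(H_0-H_3)\rangle\le\beta\,(2M)^{1/3}\cdot2M^{1/6}\cdot2\|e\|\le0.55\,\|e\|M^{1/2}.$$

The function $v^2/(1+4v^2)$ is even, and the square of its Lipschitz constant is $27/256$. Hence

$$\tfrac3{16}\|H_0-H_3\|^2\le\tfrac{81}{1024}\|e\|^2\le\tfrac1{12}\|e\|^2.$$

Adding the three estimates and using $\frac32\|e\|M^{1/2}\le\frac14\|e\|^2+\frac94M$ proves (A6).

### 3. The tricritical point

Let $\sigma=\frac12[u(x)+u(x+\pi)]$ and $\delta=\frac12[u(x)-u(x+\pi)]$. Translation invariance gives

$$\langle f(u)Ku\rangle=\big\langle f(\sigma+\delta)(\sigma+\tfrac12\delta)+f(\sigma-\delta)(\sigma-\tfrac12\delta)\big\rangle=\langle\Phi\rangle,$$

where

$$\Phi=\lambda(\delta^2+2\sigma^2)-12g\sigma\delta^2-6g\sigma^3+\delta^4+9\sigma^2\delta^2+2\sigma^4.\tag{A9}$$

In the same way, with $\sigma$ and $\delta$ formed from $U$, the nonlinear part of $J$ is the mean of

$$\Phi_0(\sigma,\delta)=-4\sigma\delta^2-2\sigma^3+b(\delta^4+9\sigma^2\delta^2+2\sigma^4).$$

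Set $s=\mathcal C^2U$, $d=U-s$ and $o=\mathcal S\mathcal CU$. Then $(\sigma,\delta)(x)=(s+o,\,d-o)$ and $(\sigma,-\delta)(x-\pi)=(s-o,\,d+o)$. The average of the two values of $\Phi_0$ is

$$\Phi_0(s,d)+o^2\left[8d-10s+b(15d^2-36sd+21s^2)\right]+12b\,o^4 .$$

Minimizing the bracket over $d$ bounds it below by

$$-\tfrac{72}{95}-\tfrac25s-\tfrac{38}{45}s^2\ge-\tfrac45-2s^2 .$$

We also have $2s^2o^2\le12b\,o^4+s^4/(12b)$ and $2b-1/(12b)>11/4$. With $w=d^2$ it follows that

$$\langle\Phi_0(\sigma,\delta)\rangle\ge\big\langle-4sw+9bs^2w+bw^2-2s^3+\tfrac{11}4s^4\big\rangle-\tfrac45\|o\|^2.\tag{A10}$$

Define $H$, $M$ and $e$ from this $d$ as in part 2. Using $w-H=4wH$ and completing the square in $s$, we find

$$-4sw+9bs^2w+bw^2\ge-4sH+bH^2+\tfrac{152}{27}w^2H+\big(\tfrac{152}{27}-\tfrac{96}{19}\big)wH^2.\tag{A11}$$

Put $p=\mathcal C\mathcal LU$ and $N=\mathcal T^2H\ge0$. Since $s=\mathcal Tp$ and $\mathcal T$ is a self-adjoint contraction,

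$$2\|p\|^2-4\langle sH\rangle=2\|p-\mathcal TH\|^2-2\|\mathcal TH\|^2\ge2\|s-N\|^2-2\|\mathcal TH\|^2.\tag{A12}$$

For $s\ge0$ we have $2(s-N)^2+\frac{81}{32}s^4\ge\frac92s^2(s-N)$. Therefore

$$2(s-N)^2-2s^3+\tfrac{81}{32}s^4\ge\tfrac52s^3-\tfrac92s^2N\ge-\tfrac{54}{25}N^3.\tag{A13}$$

The outer inequality is obvious for $s<0$. Jensen's inequality gives $\langle N^3\rangle\le\langle H^3\rangle$.

We now combine (A1) with (A10)–(A13). Since $w^2H\ge wH^2\ge H^3$, the resulting coefficient of $M$ is at least

$$\tfrac{152}{27}+\big(\tfrac{152}{27}-\tfrac{96}{19}\big)-\tfrac{54}{25}>4.045 .$$

Applying (A6) then gives

$$J[U]\ge\Big\{\|\mathcal S\mathcal LU\|^2-\tfrac45\|o\|^2-\tfrac13\|e\|^2\Big\}+0.07\,M+\tfrac7{32}\langle s^4\rangle .$$

The three squared norms in braces have symbols $S^2P$, $S^2C^2$ and $S^4(z-2)^2$. The expression in braces is thus nonnegative by (A3).

Let $G(v)=v^6/(1+4v^2)$. Then $M=\langle G(d)\rangle$ and $s^4\ge4G(s)$. Since $G$ is convex and $G(2v)\le64\,G(v)$, we have $G(U)\le32[G(s)+G(d)]$. Hence $J[U]\ge\langle G(U)\rangle/480$, which is (4).

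### 4. Other parameter values

Let $\mathcal D$ be the set of pairs $(g,\lambda)$ for which $I[u]\ge10^{-3}\langle m(u)\rangle$ for all $u$. Since $I$ is affine in $(g,\lambda)$, this set is convex. It is also preserved by $g\to-g$ and by increasing $\lambda$.

Let $g_t=\sqrt{3/38}$. At $(g_t,0)$ the substitution $U=3g_tu$ gives $I[u]=bJ[U]$ and $U^2=u^2/b$. We have $480b^2<10^3$ and $1+4u^2/b\le(1+2u^2)^2$, so (4) shows that $(g_t,0)\in\mathcal D$. Hence $(g,0)\in\mathcal D$ for all $|g|\le g_t$.

Now take $g\ge2/5$ and $\lambda=3g^2-7/25$. By (A4) and (A9), $I[u]\ge\langle\frac54\sigma^2+\Phi\rangle$. With $\ell=2g+9/20$,

$$\tfrac54\sigma^2+\Phi=\left[\delta^2-\sigma(\ell-\sigma)\right]^2+\delta^2\left[\lambda-(12g-2\ell)\sigma+7\sigma^2\right]+\sigma^2\left[\tfrac54+2\lambda-\ell^2-(6g-2\ell)\sigma+\sigma^2\right].$$

The minima over $\sigma$ of the last two brackets are

$$\frac{20g^2+14.4g-8.65}{28}\qquad\text{and}\qquad g^2-0.9g+0.285 .$$

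Both exceed $0.01$ for $g\ge2/5$. Thus $I[u]\ge0.01\langle\sigma^2+\delta^2\rangle=0.01\langle u^2\rangle$. Since $m(u)\le u^2/4$, these pairs belong to $\mathcal D$. They lie below the parabola $\lambda=3g^2-9/38$.

In particular $(2/5,1/5)\in\mathcal D$. The chord joining $(g_t,0)$ to this point has slope less than $6g_t$, because $g_t>16/57$. The chord therefore lies below the tangent to the parabola at $g_t$, and so below the parabola itself. We conclude that $(g,3g^2-9/38)\in\mathcal D$ for every $g\ge g_t$.

This proves (5) at $r=r_*(\phi_0)$. Changing $r$ adds exactly $(r-r_*)\langle uKu\rangle$ to $I$, which completes the proof. ∎

## References

[1] J. J. Bramburger, D. J. Hill and D. J. B. Lloyd, *Localized patterns*, arXiv:2404.14987.

[2] J. Burke and E. Knobloch, Phys. Rev. E **73**, 056211 (2006).

[3] P. C. Matthews and S. M. Cox, Nonlinearity **13**, 1293 (2000).

[4] J. H. P. Dawes, SIAM J. Appl. Dyn. Syst. **7**, 186 (2008).

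[5] K. R. Elder and M. Grant, Phys. Rev. E **70**, 051605 (2004).

[6] U. Thiele, A. J. Archer, M. J. Robbins, H. Gomez and E. Knobloch, Phys. Rev. E **87**, 042915 (2013); arXiv:1301.4472.

[7] U. Thiele, T. Frohoff-Hülsmann, S. Engelnkemper, E. Knobloch and A. J. Archer, New J. Phys. **21**, 123021 (2019).

[8] L. Yu. Glebsky and L. M. Lerman, Chaos **5**, 424 (1995).

[9] G. Iooss and M. C. Pérouème, J. Differential Equations **102**, 62 (1993).

[10] D. Shirokoff, R. Choksi and J.-C. Nave, J. Nonlinear Sci. **25**, 539 (2015).

[11] R. Ignat and H. Zorgati, J. Nonlinear Sci. **30**, 261 (2020); arXiv:1812.09200.

[12] S. B. Kolonitskii, L. M. Lerman and A. I. Nazarov, *Entire solutions to the Swift–Hohenberg equation via variational approach*, arXiv:2404.05066.

[13] L. A. Belyakov, L. Yu. Glebsky and L. M. Lerman, Comput. Math. Appl. **34**, 253 (1997).

[14] B. Straughan, *The Energy Method, Stability, and Nonlinear Convection*, 2nd ed. (Springer, 2004).

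[15] D. Smets and J. B. van den Berg, J. Differential Equations **184**, 78 (2002).

[16] L. Jeanjean, Proc. Roy. Soc. Edinburgh A **129**, 787 (1999).

[17] D. J. B. Lloyd and B. Sandstede, Nonlinearity **22**, 485 (2009).
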